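\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rne}{\operatorname{rne}}

\begin{document}

\title[Universality and escape for generic endomorphisms]{Universality and escape for generic \\ endomorphisms of Oka-Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the theorem of Arosio and L\'arusson on a generic endomorphism $f$ of an $n$-dimensional Oka-Stein manifold $X$. Every holomorphic map $\C^n\to X$ is a limit of rescaled iterates of $f$ at every point of the Julia set, and the images of any neighbourhood of such a point eventually contain any given compact set. Almost every orbit is relatively compact. Nevertheless, the escaping set and the Julia set have Hausdorff dimension $2n$, while the fast escaping set has dimension exactly $2n-1$. We also complete the Kupka-Smale theorem in this setting and remove a homogeneity hypothesis. Whether the Fatou set consists of basins of attraction remains open for $n\geq 2$. We show that one robust counterexample on $\C^n$ would make this fail generically on every $X$ of dimension $n$.
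\end{abstract}

\maketitle

\section{Introduction and main theorem}

\noindent
Arosio and L\'arusson \cite{AL2022}, following work of Forn\ae ss and Sibony on affine space \cite{FS1997,FS1998}, described the dynamics of a generic endomorphism of a manifold that is both Oka and Stein. Their main theorem contains one half of the Kupka-Smale theorem, and two of its descriptions of the Fatou and Julia sets require the manifold to be homogeneous. It gives no information on dimension or measure, and it provides escaping points only for perturbations of the map. Here we supply the other half of the Kupka-Smale theorem, remove the hypothesis, strengthen chaos to a universality property, and determine the dimensions of the Julia set and the escaping sets.

Let $X$ be a connected Oka-Stein manifold of dimension $n\geq1$. The space $\End X$ of its holomorphic self-maps carries the compact-open topology, and a property is generic if it holds on a residual subset. For $f\in\End X$ we use the following notation.
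\begin{itemize}
\item $F_f$, $J_f$, and $\Omega_f$ are the Fatou, Julia, and non-wandering sets.
\item $\rne(f)$ is the robustly non-expelling set. It consists of the points $p$ such that the orbits of all points near $p$, under all endomorphisms near $f$, lie in one compact set.
\item $I_f$ is the set of escaping points, whose orbits tend to infinity in $X$.
\item $\widehat K$ is the $\mathscr O(X)$-hull of a compact set $K$.
\item $A_f$ is the fast escaping set. Take a compact set $K$ whose interior meets $J_f$. Then $x\in A_f$ if there is $\ell\geq0$ with
\[ f^{j+\ell}(x)\notin\widehat{f^j(K)}\qquad\text{for all } j\geq 0. \]
By Theorem \ref{t:main}(d), for generic $f$ this set is independent of $K$ and lies in $I_f$. For $X=\C$ it is the set of Bergweiler and Hinkkanen \cite{BH1999}, in the form given by Rippon and Stallard \cite{RS2005}.
\item A heteroclinic orbit from a hyperbolic cycle $\alpha$ to a hyperbolic cycle $\omega$ (homoclinic if $\alpha=\omega$) is a two-sided orbit $(x_j)_{j\in\mathbb Z}$ that tends to $\alpha$ in the past and to $\omega$ in the future. It is transverse if
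\[ Df^{2j}(T_{x_{-j}}W^u)+T_{x_j}W^s=T_{x_j}X \]
for large $j$, where $W^u$ is the local unstable manifold of $\alpha$ and $W^s$ is the local stable manifold of $\omega$.
\end{itemize}

We use the following parts of \cite[Theorem 1]{AL2022}. For generic $f$, all cycles are hyperbolic and $F_f=\rne(f)$. The set $J_f$ is nonempty, completely invariant, and nowhere dense, and it is the boundary of the set of points with relatively compact orbit. The set $\Omega_f$ is the union of $J_f$ and the attracting cycles, and it contains every point that is periodic for arbitrarily small perturbations of $f$.

\begin{theorem}\label{t:main}
A generic endomorphism $f$ of an $n$-dimensional Oka-Stein manifold $X$ has the following properties. Here $U$ is any open set meeting $J_f$.
\begin{enumerate}
\item[(a)] All homoclinic and heteroclinic orbits of $f$ are transverse.
\item[(b)] A point lies in $F_f$ if and only if its orbit is relatively compact for all maps near $f$. It lies in $J_f$ if and only if it escapes for maps arbitrarily near $f$. It lies in $\Omega_f$ if and only if it is periodic for maps arbitrarily near $f$.
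\item[(c)] Let $p\in J_f$ and let $\phi:\C^n\to X$ be holomorphic. In any local coordinates at $p$, there are points $a_j\to p$, positive numbers $\rho_j\to0$, and integers $k_j\geq 1$ such that
\[ f^{k_j}(a_j+\rho_jw)\to\phi(w)\qquad\text{locally uniformly on }\C^n. \]
\item[(d)] Every compact subset of $X$ lies in $f^k(U)$ for all large $k$. In particular, $f$ is surjective and is topologically mixing on $J_f$.
\item[(e)] Almost every point of $X$ has relatively compact orbit. The set $A_f\cap U$ has Hausdorff dimension $2n-1$ and positive $(2n-1)$-dimensional measure.
\item[(f)] The sets $I_f\cap U$ and $J_f\cap U$ have Hausdorff dimension $2n$, and $J_f=\partial I_f$. Moreover, if $K_1\subset K_2\subset\cdots$ are compact sets whose interiors cover $X$, then the points $x\in I_f\cap U$ with $f^k(x)\in K_k$ for all large $k$ already form a set of dimension $2n$.
\end{enumerate}
\end{theorem}

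\begin{remark}
(a) The first two claims of part (b) are in \cite{AL2022} for homogeneous $X$. In place of part (d), it is shown there that $f$ is chaotic on $J_f$ and that $\bigcup f^k(U)$ is dense. The analogue of part (a) for automorphisms is due to Buzzard \cite{Buzzard1998} on $\C^n$, and to Arosio and L\'arusson \cite{AL2025} on Stein manifolds with the density property.

(b) Part (c) says that every conceivable limit in Zalcman's rescaling lemma \cite{Zalcman1975} occurs at every point of $J_f$. At points of $F_f$ only constants occur. Its proof, through Proposition \ref{p:universal}, gives a holomorphic counterpart of the universal dynamics of Bonatti and D\'iaz \cite{BD2002}.

(c) Both dimensions are extreme: $2n$ is the largest possible, and the lower bound $2n-1$ needs no genericity (Proposition \ref{p:lower}). For transcendental entire functions, the existence of escaping points is due to Eremenko \cite{Eremenko1989}, and the lower bound $1$ follows from \cite{RS2005}; see the survey \cite{BR2025}. Bergweiler and Peter \cite{BP2013} showed that slowly escaping points can form a larger set than fast escaping points in the sense of gauge functions. By parts (e) and (f), a generic entire function has $\dim A_f=1$ and $\dim I_f=2$. We know of no earlier version of (c), (e), or (f), even on $\C$.

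(d) The basic method is that of \cite{FS1997,AL2022}: follow an orbit out of a large compact set and redefine the map where the orbit lands. Covering a compact set by the images of many disjoint small sets is an idea used by Forstneri\v c \cite{Forstneric2017s}. The lower bound in (f) is a Moran construction of the kind studied in \cite{RU2016}.
\end{remark}

Section \ref{s:proof} contains the proof of Theorem \ref{t:main}. In Section \ref{s:Fatou} we apply it to the question on Fatou components posed in \cite{AL2022}, which we do not settle.

\section{Proof of the main theorem}\label{s:proof}

\noindent
Embed $X$ as a closed submanifold of $\C^N$, with no coordinate function constant on $X$, and measure distances in $\C^N$. Put $L_R=X\cap[-R,R]^{2N}$. A compact set $K\subset X$ is called \emph{convex} if $\widehat K=K$. Each $L_R$ is convex, and $g(\widehat K)\subset\widehat{g(K)}$ for every $g\in\End X$.

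The Oka property is used in two forms \cite{Forstneric2017}. First, a continuous map from a Stein manifold to $X$ that is holomorphic near a holomorphically convex compact set and near a closed discrete set can be approximated on the former, and interpolated on the latter, by holomorphic maps. Second, there is a dominating spray: a holomorphic map $\sigma:X\times\C^r\to X$ such that $\sigma(x,\cdot)$ takes $0$ to $x$ and is a submersion at $0$. We write $\sigma_t=\sigma(\cdot,t)$.

An endomorphism is non-degenerate if it has maximal rank somewhere. Such maps form a dense open set, and each of their iterates has maximal rank on a dense open subset of $X$ \cite[Lemma 1 and Proposition 4]{AL2022}. Since the boundary of an open set is nowhere dense, we have the following principle.
\begin{itemize}
\item[$(*)$] Given countably many open sets $S\subset\End X$, a generic $f$ lies in each $S$ whose closure contains $f$.
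\end{itemize}

We begin with part (a).

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Let $\alpha$ and $\omega$ be hyperbolic cycles of an endomorphism. They persist on a neighbourhood $\mathscr V$ of it. Let $W^u(f)$ and $W^s(f)$ be compact local unstable and stable manifolds of their respective continuations, contained in slightly larger open ones. By the stable manifold theorem, which does not require invertibility, they vary continuously with $f$ in the $C^1$ sense, and holomorphically in holomorphic families. Hence, for each $k\geq 0$, the set of $f\in\mathscr V$ for which $f^k|_{W^u(f)}$ is transverse to $W^s(f)$ is open. By second countability, countably many triples $(\mathscr V,\alpha,\omega)$ account for all pairs of hyperbolic cycles of all endomorphisms. So it suffices to show that this open set is dense in $\mathscr V$.

Fix $f\in\mathscr V$. Suppose that $x_0\in W^u(f)$ and $x_k=f^k(x_0)\in W^s(f)$, and extend to a two-sided orbit $(x_j)$, going backwards in $W^u(f)$. Let $\xi\neq0$ be a covector at $x_k$ annihilating both $TW^s(f)$ and $Df^k(T_{x_0}W^u(f))$. There are unique covectors $\xi_j$ at $x_j$ such that $\xi_k=\xi$, $\xi_j=\xi_{j+1}\circ Df$, and $\xi_j$ annihilates $TW^s(f)$ for $j\geq k$. For $j\leq0$, $\xi_j$ annihilates $TW^u(f)$. By hyperbolicity, $\xi_j\to0$ exponentially as $j\to\pm\infty$.

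For $h\in\mathscr O(X)$ and $e\in\C^r$, let
\[ f_t(x)=\sigma(f(x),th(x)e),\qquad v=\partial_tf_t|_{t=0}. \]
Continue $x_0$ holomorphically in $W^u(f_t)$ and $x_k$ holomorphically in $W^s(f_t)$. Let $y_j$, $j\leq k$, and $z_j$, $j\geq k$, be the velocities at $t=0$ of the resulting orbits. They are bounded, by the Cauchy estimates, and both satisfy the recursion $y_{j+1}=Df(y_j)+v(x_j)$. Applying $\xi_{j+1}$ and summing, we obtain the Melnikov-type formula
\begin{equation}\label{e:melnikov}
\xi(y_k-z_k)=\sum_{j\in\mathbb Z}\xi_{j+1}(v(x_j)).
\end{equation}

We claim that $h$ and $e$ can be chosen to make this sum nonzero. The orbit is not a cycle, for then $\xi$ would vanish by hyperbolicity. Let $i<k$ be the largest index for which $x_i$ is not periodic. Then $\xi_{i+1}\neq0$. Indeed, either $i+1=k$, or $x_{i+1},\ldots,x_k$ lie in $\omega$, along which $Df$ is invertible on $TX/TW^s(f)$. Also, $x_i$ occurs only once in the orbit. Take $h_1\in\mathscr O(X)$ equal to $1$ at $x_i$ and to $0$ on $\alpha\cup\omega$. Take $h_2$ equal to $1$ at $x_i$ and to $0$ at the finitely many other $x_j$ with $|h_1(x_j)|\geq1/2$. With $h=h_1^\nu h_2$ and $\nu\to\infty$, the sum tends to $\xi_{i+1}(\partial_t\sigma(x_{i+1},te)|_{t=0})$. This is nonzero for suitable $e$, which proves the claim.

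Finitely many pairs $(h,e)$ deal with all $\xi$ at a given $x_0$, and the set of points $x_0$ in question is compact. So there is a family
\[ f_t(x)=\sigma\Big(f(x),\sum_{\nu=1}^l t_\nu h_\nu(x)e_\nu\Big) \]
such that the map $(t,u)\mapsto(t,f_t^k(u))$, $u\in W^u(f_t)$, is transverse to the manifold $\{(t,x):x\in W^s(f_t)\}$ over $t=0$, and hence for small $t$. By Sard's theorem, $f_t^k|_{W^u(f_t)}$ is transverse to $W^s(f_t)$ for almost all small $t$.
\end{proof}

For part (b), the spray takes the place of a transitive automorphism group.

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Let $p\notin\rne(f)$ and $R>0$. We first approximate $f$ on $L_R$ by a map under which $p$ itself leaves $L_R$. There are $g$ arbitrarily close to $f$ on $L_{R+3}$ and $q$ arbitrarily close to $p$ such that the $g$-orbit of $q$ leaves $L_{R+3}$. Write $q=\sigma_t(p)$ with $t$ small. Since $\sigma_t$ is close to the identity on a large compact set, it has a local inverse there. So $\phi=\sigma_t^{-1}\circ g\circ\sigma_t$ is defined and close to $f$ on $L_{R+2}$, and $\sigma_t(L_{R+2})\subset L_{R+3}$. The relation $\sigma_t\circ\phi=g\circ\sigma_t$ forces the $\phi$-orbit of $p$ to leave $L_R$. Being close to $f$, the map $\phi$ is homotopic to $f$, so it agrees near $L_{R+1}$ with a continuous self-map of $X$. A good enough approximation $g_1\in\End X$ of $\phi$ on $L_{R+1}$ is as required.

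Let $x_0=p,x_1,\ldots,x_m$ be the $g_1$-orbit up to its first exit from $L_R$. Continue it by any sequence of distinct new points $x_{m+1},x_{m+2},\ldots$ outside $L_R$ that tends to infinity. The Oka property gives $h\in\End X$, close to $g_1$ on $L_R$, with $h(x_j)=x_{j+1}$ for all $j$. Then $p$ escapes under $h$. Prescribing $h(x_m)=p$ instead makes $p$ periodic. Part (b) now follows from the quoted descriptions of $F_f$ and $\Omega_f$.
\end{proof}

The remaining parts rest on prescribing a map on open sets, rather than at points.

\begin{lemma}\label{l:glue}
Let $L\subset X$ be a convex compact set.
\begin{enumerate}
\item[(a)] If a convex compact set is the disjoint union of compact sets $Y_1$ and $Y_2$, and $C_i\subset Y_i$ are compact, then $\widehat{C_1\cup C_2}=\widehat C_1\cup\widehat C_2$ and $\widehat C_i\subset Y_i$.
\item[(b)] Let $y\notin L$ and let $\theta$ be a chart at $y$. If $C$ is compact and close enough to $y$, and $\theta(C)$ is polynomially convex, then $L\cup C$ is convex.
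\item[(c)] Let $L,C_1,\ldots,C_l$ be disjoint compact sets with convex union. Let $f\in\End X$, and let $\phi_i$ be a holomorphic map into $X$ defined near $C_i$. If $f$ and $\phi_i$ are null-homotopic near $C_i$ for each $i$, then there are endomorphisms converging uniformly to $f$ on $L$ and to $\phi_i$ on $C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply the Oka-Weil theorem to functions that vanish near one of the $Y_i$.

(b) The convex set $L\cup\{y\}$ has a convex neighbourhood $Y_1\sqcup Y_2$ with $L\subset Y_1$ and $Y_2$ a neighbourhood of $y$ in the domain of $\theta$. Polynomials in $\theta$ can be approximated on $Y_2$ by functions in $\mathscr O(X)$. So $C\subset Y_2$ is convex, and (a) applies.

(c) Use the homotopies and cut-off functions to glue $f$ and the $\phi_i$ to a continuous map, and apply the Oka property.
\end{proof}

Let $\Delta=[-1,1]^{2n}\subset\C^n$. A \emph{box} is an injective holomorphic map $\beta$ from a neighbourhood of $3\Delta$ into $X$. Its \emph{sub-boxes} are the maps $w\mapsto\beta(a+\rho w)$, where $\rho>0$ and the real coordinates of $a$ are rational and $a+3\rho\Delta\subset\Delta$. Fix a countable family $\mathscr B$ of boxes, closed under taking sub-boxes, such that the sets $\beta(\Delta^\circ)$ cover $X$. These sets then form a basis of the topology.

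Let $\mathscr H$ be the space of maps into $X$ that are holomorphic near $\Delta$, with the uniform metric on $\Delta$. It is separable. A \emph{pattern} assigns a nonempty open set $\mathscr N_\psi\subset\mathscr H$ to each $\psi\in\mathscr B$.

\begin{proposition}\label{p:universal}
Given countably many patterns, a generic $f$ has the following property for each of them. Let $\beta\in\mathscr B$, and let $M$ be empty or one of $L_1,L_2,\ldots$. Suppose that $\beta(\Delta^\circ)$ contains a point whose orbit avoids $M$ and is not relatively compact. Then there are a sub-box $\psi$ of $\beta$ and $k\geq1$ such that
\[ f^k\circ\psi\in\mathscr N_\psi\qquad\text{and}\qquad f^i(\psi(\Delta))\cap M=\varnothing\quad\text{for }0\leq i<k. \]
\end{proposition}

When $M$ is empty, the hypothesis holds as soon as $\beta(\Delta^\circ)$ meets $J_f$.

\begin{proof}
For a fixed pattern, $\beta$, and $M$, the maps satisfying the conclusion form an open set $S$. By $(*)$, it suffices to show that a non-degenerate $f$ satisfying the hypothesis lies in $\overline S$.

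Let $q$ be the given point, let $L=L_R$ be large, and let $m$ be the first time with $f^m(q)\notin L$. After increasing $R$ slightly and then moving $q$ slightly, we may assume that $f^i(q)\in L^\circ$ for $i<m$, that $f^i(q)\notin M$ for $i\leq m$, and that $f^m$ has maximal rank at $q$. Choose a sub-box $\psi$ of $\beta$ so close to $q$ that these conditions hold on $\psi(2\Delta)$ and $\theta=f^m\circ\psi$ is injective near $2\Delta$. By Lemma \ref{l:glue}(b), applied to the chart $(f^m\circ\beta)^{-1}$, we may also assume that $\theta(\lambda\Delta)$ is disjoint from $L$ and that $L\cup\theta(\lambda\Delta)$ is convex for $1\leq\lambda\leq2$.

Take $\phi\in\mathscr N_\psi$ and $\lambda\in(1,2)$ with $\phi$ holomorphic near $\lambda\Delta$. Lemma \ref{l:glue}(c) gives endomorphisms $g_\nu$ converging to $f$ on $L$ and to $\phi\circ\theta^{-1}$ on $\theta(\lambda\Delta)$. On $\Delta$ we have $g_\nu^i\circ\psi\to f^i\circ\psi$ for $i\leq m$, and hence $g_\nu^{m+1}\circ\psi\to\phi$. Thus $g_\nu\in S$ for large $\nu$.
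\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(c)]
Use the constant patterns given by a countable basis of $\mathscr H$. Take $\beta\in\mathscr B$ with $p\in\beta(\Delta^\circ)$, and sub-boxes $\beta_j$ of $\beta$ shrinking to $p$ with $p\in\beta_j(\Delta^\circ)$. Proposition \ref{p:universal} gives a sub-box $w\mapsto\beta(a_j+j\rho_jw)$ of $\beta_j$ on which some $f^{k_j}$ is $1/j$-close to $w\mapsto\phi(jw)$. This proves (c) in the chart $\beta$. Passing to another chart changes the limit by a fixed linear automorphism of $\C^n$, which is harmless because $\phi$ is arbitrary.
\end{proof}

For $d\geq2$, divide $\Delta$ into $d^{2n}$ congruent cubes, and let $C_1,\ldots,C_{d^{2n}}$ be the concentric cubes of half the size. Their mutual distances are at least $1/d$.

\begin{lemma}\label{l:cubes}
Given boxes $\beta_1,\ldots,\beta_{d^{2n}}$, there is a nonempty open set $\mathscr N\subset\mathscr H$ with the following property. For each $\phi\in\mathscr N$ there are holomorphic maps $w_i:\Delta\to C_i$ with
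\[ \phi\circ w_i=\beta_i,\qquad |w_i(u)-w_i(v)|\geq\frac{|u-v|}{8d}\quad\text{for }u,v\in\Delta. \]
In particular, $\phi(\Delta)\supset\bigcup\beta_i(\Delta)$.
\end{lemma}

\begin{proof}
Let $T_i$ be the homothety of ratio $4d$ taking $C_i$ onto $2\Delta$. Let $\mathscr N$ consist of the maps that are sufficiently close to $\beta_i\circ T_i$ on each $C_i$. The union of the $C_i$ is a product of unions of disjoint squares, so it is polynomially convex, and $\mathscr N$ is nonempty by the Oka property. For $\phi\in\mathscr N$, the map $\beta_i^{-1}\circ\phi\circ T_i^{-1}$ is close to the identity on $2\Delta$. Hence it is injective and $2$-Lipschitz on $\frac32\Delta$, and the image of this cube is a neighbourhood of $\Delta$. Let $w_i$ be its inverse followed by $T_i^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(d)]
Let $D\Subset U$ be open and meet $J_f$. For each $L_j$, use the constant pattern given by Lemma \ref{l:cubes} for boxes covering $L_j$. By Proposition \ref{p:universal}, for every compact $K$ there is $k(K)\geq1$ such that $f^{k(K)}(D)\supset K\cup\overline D$. The same inclusion then holds for all positive multiples of $k(K)$.

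Let $k=k(\overline D)$. The sets $f^{jk}(D)$ increase with $j$, and every compact set lies in one of them. Given a compact $K$ and $0\leq i<k$, it follows that $K\subset f^i(K')$ for a compact set $K'$ of the form $f^{jk-i}(\overline D)$. Since $K'\subset f^{jk}(D)$ for all large $j$, we get $K\subset f^{jk+i}(D)$ for all large $j$. Mixing follows from the complete invariance of $J_f$.
\end{proof}

We turn to part (e), starting with the lower bound.

\begin{proposition}\label{p:lower}
Let $f\in\End X$ be non-degenerate, and let $D\Subset X$ be an open set on which the iterates of $f$ are not uniformly bounded. There is a nonempty closed set $B$ such that $f^j(x)\notin\widehat{f^j(K)}$ for all $x\in B$, all $j\geq0$, and all compact $K\subset D$. Moreover, for each $\ell\geq0$, the set $f^{-\ell}(B)$ has positive $(2n-1)$-dimensional measure in every neighbourhood of each of its points.
\end{proposition}

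\begin{proof}
Let $D_j$ be the union of the sets $\widehat{f^j(K)}$ over all compact $K\subset D$. Clearly $f(D_j)\subset D_{j+1}$.

We show that $D_j$ is open. Each point of $D$ is the centre of a small analytic disc in $D$ whose boundary avoids the critical set of $f^j$, and small translates of the disc have the same property. So a compact $K\subset D$ lies in the hull of a compact $K'\subset D$ on which $f^j$ has maximal rank. Choose a compact $K''\subset D$ such that $f^j(K'')$ is a neighbourhood of $f^j(K')$. For small $t$,
\[ \sigma_t\big(\widehat{f^j(K)}\big)\subset\sigma_t\big(\widehat{f^j(K')}\big)\subset\widehat{f^j(K'')}. \]
As $\sigma$ is dominating, $\widehat{f^j(K'')}$ is a neighbourhood of $\widehat{f^j(K)}$. Thus $D_j$ is open, and each of its compact subsets lies in a single set $\widehat{f^j(K)}$.

Consequently, the increasing union $G=\bigcup_jf^{-j}(D_j)$ is open and contains the hull of each of its compact subsets. So does $f^{-\ell}(G)$. Let $B=X\setminus G$. If $B$ were empty, then $f(\overline D)\subset f^{-j}(D_j)$ for some $j$, so $f^{j+1}(\overline D)$ would lie in the compact set $Y=\widehat{f^j(\overline D)}$. Then $f(Y)\subset Y$, and the iterates would be bounded on $D$. Hence $B\neq\varnothing$.

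Take coordinates $z$ centred at a point of $f^{-\ell}(B)$. The origin lies in the hull of every small circle $\{e^{i\tau}z:\tau\in\R\}$, so every such circle meets $f^{-\ell}(B)$. On $\{z_1\neq0\}$, the map
\[ z\mapsto\big(|z_1|,\,z_2\bar z_1/|z_1|,\ldots,z_n\bar z_1/|z_1|\big)\in\R\times\C^{n-1} \]
is locally Lipschitz and constant on these circles. It therefore takes the part of $f^{-\ell}(B)$ in any ball about the origin onto a set with interior in $\R^{2n-1}$. The last claim follows.
\end{proof}

For the upper bounds, we trap nearly all the orbits that leave a large compact set by a given time.

\begin{lemma}\label{l:trap}
Let $f$ be non-degenerate, $L=L_R$, $y\in X\setminus L$, $Q\subset X$ compact, and $m\geq0$. There is a compact set $Z\subset Q$ of dimension at most $2n-1$ with the following property. For every open $O\supset Z$ and $\delta>0$, there are a convex compact set $L^+\supset L$ with $y\notin L^+$ and a map $g_0\in\End X$, $\delta$-close to $f$ on $L$, such that for all $g$ close enough to $g_0$ on $L^+$ and all $x\in Q\setminus O$:
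\begin{enumerate}
\item[(i)] the $g$-orbit of $x$ leaves $L$ by time $m$ if and only if the $f$-orbit does;
\item[(ii)] in that case, the $g$-orbit of $x$ is relatively compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a compact neighbourhood of $\{y\}\cup\bigcup_{i\leq m}f^i(Q)$. Choose a finite set $\Lambda\subset\R$ containing $\pm R$ and $\operatorname{Re}y_1$. A \emph{cell} is a product of $2N$ closed intervals between consecutive points of $\Lambda$. We choose $\Lambda$ so that the cells cover $T$, and so that each cell meeting $T$ intersects $X$ in a subset of a coordinate ball. Let $\Gamma$ be the set of points of $X$ with a real coordinate in $\Lambda$, and put
\[ Z=Q\cap\bigcup_{i\leq m}f^{-i}(\Gamma). \]
This set lies in finitely many level sets of nonconstant real-analytic functions, so its dimension is at most $2n-1$.

Pick $x_*\in T\setminus(L\cup\Gamma)$. The compact set $T'=\{x_*\}\cup\bigcup_{i\leq m}f^i(Q\setminus O)$ misses $\Gamma$. Shorten all the intervals slightly at both ends, keeping $T'$ in the interiors of the shrunken cells. Let $P$ be the part of $X$ in those shrunken cells that meet $T$ and lie outside $[-R,R]^{2N}$. Then $T'\subset L^\circ\cup P^\circ$ and $x_*\in P^\circ$. Set $L^+=L\cup P$. As $y\in\Gamma\setminus L$, we have $y\notin L^+$.

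We check that $L^+$ is convex. The union of all the shrunken cells is a product of polynomially convex plane sets, so $P$ is convex by Lemma \ref{l:glue}(a). Let $\Sigma\subset\C$ be the union of $[-R,R]^2$ and the shrunken rectangles outside it. Then $X\cap\Sigma^N$ is convex, it contains $P$, and $L$ is open and closed in it. Lemma \ref{l:glue}(a) now shows that $L\cup P$ is convex.

By Lemma \ref{l:glue}(c), there is $g_0$ as close as we like to $f$ on $L$ and to the constant $x_*$ on $P$. Any $g$ close to $g_0$ on $L^+$ maps $P$ into itself. If the approximation is good enough, then for all $x\in Q\setminus O$ the $g$-orbit follows the $f$-orbit through $L^\circ$, either until time $m$ or until both enter $P^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(e)]
\emph{Measure.} Fix a compact $Q$ and $\epsilon>0$. It suffices to show that every nonempty open $\mathscr V\subset\End X$ contains a nonempty open set of maps for which the points of $Q$ with unbounded orbit have volume less than $2\epsilon$. We may assume that $\mathscr V$ is a ball for the uniform distance on some $L=L_R$.

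Let $\mu(g)$ be the volume of the set of points of $Q$ whose $g$-orbit leaves $L$, and let $\mu^*=\sup_{\mathscr V}\mu$. By Fatou's lemma, $\mu$ is lower semicontinuous. So there are a non-degenerate $f\in\mathscr V$ and $m$ such that the points of $Q$ leaving $L$ by time $m$ under $f$ have volume greater than $\mu^*-\epsilon$. Apply Lemma \ref{l:trap} with $O$ of volume less than $\epsilon$ and with $\delta$ so small that $g_0\in\mathscr V$. For $g$ near $g_0$, the points of $Q$ that leave $L$ but have bounded orbit have volume greater than $\mu^*-2\epsilon$. Since $\mu(g)\leq\mu^*$, the claim follows.

\smallskip
\emph{Lower bound.} Apply Proposition \ref{p:lower} with $D$ containing the compact set that defines $A_f$. Then $f^{-\ell}(B)\subset A_f$ for all $\ell$, and by part (d), $f^{-\ell}(B)$ meets $U$ for large $\ell$.

\smallskip
\emph{Upper bound.} Fix $K$ and $Q$ among $L_1,L_2,\ldots$, an integer $\ell\geq 0$, and rational numbers $s>2n-1$ and $\epsilon>0$. Let $E(g)$ be the set of $x\in Q$ with unbounded $g$-orbit such that $g^{j+\ell}(x)\notin\widehat{g^j(K)}$ for all $j$. Let $S$ be the interior of the set of $g$ for which $E(g)$ has $s$-dimensional Hausdorff content less than $\epsilon$. We show that $f\in\overline S$ whenever $f$ is non-degenerate and $K^\circ$ contains a point with unbounded orbit. By $(*)$, it will follow that for generic $f$, the set $A_f$ is a countable union of sets of $s$-dimensional measure zero.

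As in the proof of Proposition \ref{p:universal}, there are arbitrarily large $L=L_R$, a point $q\in K^\circ$, and $k$ such that $f^i(q)\in L^\circ$ for $i<k$, $y=f^k(q)\notin L$, and $f^k$ has maximal rank at $q$. There is a neighbourhood $W$ of $y$ such that, for small $\delta$, we have $g^k(K)\supset W$ whenever $g$ is $2\delta$-close to $f$ on $L$. Apply Lemma \ref{l:trap} with $m=k+1+\ell$ and with $O$ of $s$-dimensional content less than $\epsilon$.

By Lemma \ref{l:glue}(b), there is a box $\psi$ with $\psi(\Delta)\subset W\setminus L^+$ and $L^+\cup\psi(\Delta)$ convex. Let $\mathscr N$ be given by Lemma \ref{l:cubes} for boxes covering $L$. By Lemma \ref{l:glue}(c), there is a nonempty open set of maps $g$ that are close to $g_0$ on $L^+$ and satisfy $g\circ\psi\in\mathscr N$. For these maps, $g^{k+1}(K)\supset L$, so every $x\in E(g)$ has $g^m(x)\notin L$. As the orbit of $x$ is unbounded, Lemma \ref{l:trap} gives $x\in O$. Thus these maps lie in $S$, and they approximate $f$ on $L$.
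\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(f)]
For $d\geq2$ and $\gamma\in\mathscr B$, define a pattern by letting $\mathscr N_\psi$ be given by Lemma \ref{l:cubes} with $\beta_1=\gamma$ and $\beta_i=\psi$ for $i\geq2$. Let $f$ be generic for these countably many patterns and satisfy (d) and (e).

Choose $\gamma_0\in\mathscr B$ such that $\gamma_0(\Delta)\subset U$ and $\gamma_0(\Delta^\circ)$ meets $J_f$. By (e), $f$ has an escaping orbit. So for each $j\geq1$ there is $\gamma_j\in\mathscr B$ such that $\gamma_j(\Delta^\circ)$ contains an escaping point whose orbit avoids $L_j$. Put $d_j=j+2$. Apply Proposition \ref{p:universal} to the pattern of $(d_j,\gamma_{j+1})$, with $\beta=\gamma_j$ and $M=L_j$ (with $M=\varnothing$ for $j=0$). We obtain a sub-box $\psi_j$ of $\gamma_j$ and $k_j\geq1$ with the following properties.
\begin{itemize}
\item For $j\geq1$, the compact set $Y_j=\bigcup_{i<k_j}f^i(\psi_j(\Delta))$ misses $L_j$.
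\item There are $d_j^{2n}-1$ maps $w:\Delta\to\Delta$ with $f^{k_j}\circ\psi_j\circ w=\psi_j$. They have lower Lipschitz constant $a_j=1/(8d_j)$, and their images are at least $1/d_j$ apart. We call them the maps of type $j$.
\item There is a map $t_j:\Delta\to\Delta$ with $f^{k_j}\circ\psi_j\circ t_j=\psi_{j+1}$ and lower Lipschitz constant $b_j\in(0,1)$. It is $w_1\circ\gamma_{j+1}^{-1}\circ\psi_{j+1}$, in the notation of Lemma \ref{l:cubes}.
\end{itemize}
Choose integers $m_j$ so large that
\begin{equation}\label{e:m}
2^{m_j}\geq(b_ja_{j+1})^{-2n}\qquad\text{and}\qquad Y_{j+1}\subset K_{m_j}.
\end{equation}

Form a sequence of levels, divided into blocks $j=0,1,\ldots$. Block $j$ consists of $m_j$ levels at which any map of type $j$ may be chosen, followed by one level at which only $t_j$ may be chosen. A cylinder of level $\ell$ is a set $w^{(1)}\circ\cdots\circ w^{(\ell)}(\Delta)$, where $w^{(i)}$ is a map chosen at level $i$. Let $E$ be the compact set of points that lie in cylinders of all levels. The orbit of a point of $\psi_0(E)\subset U$ spends $(m_j+1)k_j$ consecutive steps in $Y_j$ and then moves to $Y_{j+1}$. So it escapes, and by \eqref{e:m} its $k^{\mathrm{th}}$ point lies in $K_k$ for all large $k$.

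Let $\nu_\ell$ be the number of cylinders of level $\ell$, and let $\lambda_\ell$ be the product of the lower Lipschitz constants of the first $\ell$ levels. Since $a_j\leq1/d_j$, distinct cylinders of level $\ell$ are at least $\lambda_\ell$ apart. Fix $0<s<2n$. For all large $j$ we have $(d_j^{2n}-1)a_j^s\geq2$. Thus each level of type $j$ at least doubles $\nu_\ell\lambda_\ell^s$, and by \eqref{e:m} the whole of block $j$ multiplies it by at least $a_{j+1}^{-2n}$. Hence there is $c>0$ such that
\[ \nu_\ell\lambda_{\ell+1}^s\geq c\qquad\text{for all large }\ell. \]

Cover $E$ by small open sets. One whose diameter $\rho$ satisfies $\lambda_{\ell+1}\leq\rho<\lambda_\ell$ meets at most one cylinder of level $\ell$. That cylinder has mass $1/\nu_\ell\leq\rho^s/c$ for the uniform product measure on sequences of choices. Every sequence of choices is realised by a point of $E$, so these masses sum to at least $1$. Therefore $\sum\rho^s\geq c$, and $\dim E=2n$.

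Finally, $I_f\subset J_f$ because $F_f=\rne(f)$. So $I_f$ is dense in the nowhere dense closed set $J_f$, and $J_f=\partial I_f$.
\end{proof}

\section{Fatou components of generic endomorphisms}\label{s:Fatou}

\noindent
The statement one would most like to add to Theorem \ref{t:main} is that $F_f$ is the union of the basins of the attracting cycles. This is the question posed in \cite[Section 3]{AL2022}. For $X=\C$, it is reduced there to the absence of wandering domains with bounded orbits. That has since been proved by Prochorov, Rempe, and Waterman \cite{PRW2026}, by Drach, Pardo-Sim\'on, and U\v cakar \cite{DPU2026}, and by Ye \cite{Ye2026}. We have not been able to answer the question for $n\geq2$. Universality does, however, give a dichotomy. For $X=\C^n$, it shows that the seven equivalent properties in \cite[Corollary 1]{AL2022} either hold generically or fail generically.

\begin{theorem}\label{t:dichotomy}
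For each $n\geq1$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] For every endomorphism $F$ of $\C^n$, the set $\rne(F)$ is the union of the basins of the attracting cycles.
\item[(ii)] For a generic endomorphism $f$ of any $n$-dimensional Oka-Stein manifold, every open set meeting $J_f$ meets a Fatou component that lies in no basin.
\end{enumerate}
\end{theorem}

By the results just cited, (i) holds for $n=1$.

\begin{proof}
The two are incompatible, because $F_f=\rne(f)$ generically. Basins lie in the robustly non-expelling set and are unions of Fatou components \cite[Lemma 2]{AL2022}. So if (i) fails, there are $F$ and a point $a\in\rne(F)$ that lies in no basin. Choose a ball $V$ about $a$ and $R,\delta>0$ such that
\[ G^j(V)\subset\tfrac12R\Delta\qquad\text{for all }j\geq0 \]
whenever $G\in\End\C^n$ is $2\delta$-close to $F$ on $R\Delta$. By polynomial approximation, this also holds for $G$ that is only holomorphic near $R\Delta$.

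We claim that no $G$ that is $\delta$-close to $F$ on $R\Delta$ attracts $a$ to an attracting cycle. Suppose that one does, with a cycle of length $m$. This is an open condition, so we may take $G$ to be a non-degenerate polynomial map. For $|t|<2$, let $H_t$ be the $m^{\mathrm{th}}$ iterate of $F+t(G-F)$. The maps $(t,x)\mapsto H_t^j(x)$ are uniformly bounded for $x\in V$, and near $(1,a)$ they converge to a limit independent of $x$. By Vitali's theorem, they converge for all $|t|<2$ and $x\in V$ to a fixed point $c(t)$ of $H_t$ that depends holomorphically on $t$.

Let $\varrho(t)$ be the spectral radius of $DH_t(c(t))$. For all but finitely many $t$, the map $H_t$ is non-degenerate, so all its iterates have maximal rank at some $x\in V$. If $\varrho(t)>1$ for such a $t$, then an invariant expanding cone field near $c(t)$ makes $DH_t^j(x)$ unbounded, contrary to the Cauchy estimates. Hence $\varrho\leq1$ everywhere, by continuity. The spectral radius of a holomorphic family of matrices is subharmonic, and $\varrho(1)<1$, so $\varrho(0)<1$ by the maximum principle. Thus $a$ lies in a basin of $F$, and this contradiction proves the claim.

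After conjugating $F$ by a dilation, we may assume that $R\Delta$ and $F(R\Delta)$ lie in $\Delta^\circ$. Given an Oka-Stein manifold $X$ of dimension $n$ and $\psi\in\mathscr B$, let $\mathscr N_\psi$ consist of those $\phi$ for which $\psi^{-1}\circ\phi$ is defined and $\delta$-close to $F$ on $R\Delta$. This set is open, and it is nonempty by the Oka property. Let $f$ be generic and let $U$ be an open set meeting $J_f$. Proposition \ref{p:universal} gives $\psi$ and $k$ such that $\psi(\Delta)\subset U$ and $G=\psi^{-1}\circ f^k\circ\psi$ is $\delta$-close to $F$ on $R\Delta$. The iterates of $f$ are then bounded on $\psi(V)$, so $\psi(a)\in F_f$. If $\psi(a)$ lay in a basin of $f$, then $a$ would lie in a basin of $G$, which the claim excludes. Hence (ii) holds.
\end{proof}

\begin{remark}
We also do not know whether $J_f$ has measure zero for generic $f$. By Theorem \ref{t:main}(e), only its points with relatively compact orbit matter. For $X=\C$, an affirmative answer would imply the density of hyperbolicity in the quadratic family. Indeed, on a non-hyperbolic component of the interior of the Mandelbrot set, all Julia sets have positive area \cite[Theorem 4.9]{McMullen1994}. By continuity of straightening \cite{DH1985}, every entire function near a polynomial in such a component has a quadratic-like restriction that is quasiconformally conjugate to a polynomial in the same component. Its Julia set would therefore have positive area.
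\end{remark}

\end{document}
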